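\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Nonlinear Schr\"odinger Equation: Large-Order Darboux Transformation and Polygonal Rogue Wave Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the generalized Darboux transformation for the focusing nonlinear Schr\"odinger equation uniformly in its order $N$, and apply the result to the rogue waves whose only nonzero parameter is the highest one, $c$. Outside an explicit core of size $O(N)$, these solutions are given by one elementary formula, with an error bound independent of $N$ and $c$. Their $2N-1$ outer peaks form a regular polygon in a deformed coordinate, and the height varies from peak to peak. As $N\to\infty$, the polygon separates from the core exactly when $\lim|c|^{1/N}$ exceeds $\frac1{81}(4+\sqrt7)^2\ee^{(7-\sqrt7)/2}\approx4.81$.
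\end{abstract}

\section{Introduction}
The Darboux transformation builds solutions of an integrable equation from its Lax pair by algebraic steps \cite{MS}. Guo, Ling and Liu \cite{GLL} showed how to take all the steps at one spectral value, and so obtained the $N$-th order rogue waves of the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+\tfrac12q_{xx}+|q|^2q=0.
\end{equation}
Other representations of these waves may be found in \cite{DM,OY}.

The parameters of the solution enter through a shift $\Phi(f)$ in the seed eigenfunction. It was conjectured in \cite{GLL} that $\Phi(f)=cf^{2(N-1)}$, with $|c|$ large, produces a $(2N-1)$-gon. Kedziora {\em et al} \cite{KAA} observed such rings around a wave of order $N-2$, and He {\em et al} \cite{He} explained this rule. Yang and Yang \cite{YY} proved the pattern for fixed $N$ and $|c|\to\infty$: the vertices carry Peregrine waves, up to an error $O(|c|^{-1/(2N-1)})$. Several large parameters are treated in \cite{YY2,LL,YY3}. In all these results the order is fixed, and the dependence of the errors on it is not controlled.

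Large orders have been studied for the fundamental wave, $c=0$, by Bilman, Ling and Miller \cite{BLM} and by Bilman and Miller \cite{BM}, and for breathers in \cite{LZ}. The fundamental wave occupies a region of size proportional to $N$, and it modulates the plane wave around that region. Neither line of work tells us how large $c$ must be for a polygon to appear at a given large order, or what the polygon then looks like.

The aim of this paper is to answer these two questions. Outside the core, the solution is the Peregrine formula written in an explicit new variable, up to an error $O((x^2+t^2)^{-1/2})$ that is uniform in $N$ and $c$ (Theorem \ref{main}). This gives the number, positions and heights of the peaks (Theorem \ref{peaks}). In the whole plane, the solution passes from the fundamental wave of order $N-2$ to that of order $N$ across an explicit curve (Theorem \ref{plane}), and we find the exact threshold at which this curve leaves the core (Theorem \ref{threshold}). We use the steepest descent method \cite{DZ}. The regions and the phase function are those of \cite{BM}, which we parametrize explicitly. Bessel functions are familiar local models \cite{KMVV}; here their order grows with $N$, which is what makes the estimates uniform.

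The paper is arranged as follows. In section two we reduce the polygonal solution to two eigenvectors of the fundamental wave. In section three we compute these vectors asymptotically and derive the four theorems. The last section is a short discussion.

\section{Generalized Darboux transformation for polygonal rogue waves}
We keep the conventions of \cite{GLL}. The Lax pair of \eqref{nls} is
\[
\Psi_x=\ii(\zeta\sigma+Q)\Psi,\qquad
\Psi_t=\big[\ii\zeta^2\sigma+\ii\zeta Q+\tfrac12\sigma(Q_x-\ii Q^2)\big]\Psi,
\]
with $\sigma={\rm diag}(1,-1)$ and $Q=\left(\begin{smallmatrix}0&q^*\\q&0\end{smallmatrix}\right)$. Put
\[
\zeta=\ii(1+f^2)=\ii\cosh\gamma,\qquad \kappa=\sinh\gamma,\qquad \kappa^2=-(\zeta^2+1)=f^2(2+f^2).
\]
The strip $|\im\gamma|\le\pi/2$ covers the closed upper half-plane twice. For $q_0=\ee^{\ii t}$ the Lax pair is solved by
\[
\mathbf e(\gamma)=\ee^{-\ii t\sigma/2}\,\mathbf m(\gamma)\,\ee^{\kappa(x+\zeta t)},\qquad
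\mathbf m(\gamma)=(\ii\ee^{-\gamma/2},\ee^{\gamma/2})^T.
\]
The seed of \cite{GLL} with $\Phi=0$ and its derivative are
\[
\Psi=\kappa^{-1}[\mathbf e(\gamma)-\mathbf e(-\gamma)],\qquad \Psi_x=\mathbf e(\gamma)+\mathbf e(-\gamma).
\]
Both are solutions analytic at $\zeta=\ii$, and $\det(\Psi,\Psi_x)=-4\ii$.

Let $P(v)=vv^\dag/|v|^2$ and $T_0=I$. The generalized Darboux transformation is the recursion
\[
v_n=\lim_{f\to0}f^{-2n}T_n\Psi,\qquad T_{n+1}=[\zeta+\ii-2\ii P(v_n)]T_n,\qquad q_{n+1}=q_n-4\ii P(v_n)_{21}.
\]
Here $q_n$ is the fundamental rogue wave of order $n$. Besides $v_n$ we introduce the solution $w_n=(T_n\Psi_x)|_{\zeta=\ii}$. Since $\det T_n=(\zeta^2+1)^n$, we have $|\det(v_n,w_n)|=2^{n+2}$. Moreover $w_n=2\ii[I-P(v_{n-1})]w_{n-1}$, so $w_n$ is orthogonal to $v_{n-1}$ and $|w_n|=2^{n+2}/|v_{n-1}|$. Orthogonality gives $q_n-4\ii P(w_n)_{21}=q_{n-1}$, and the inequality $|v_n||w_n|\ge2^{n+2}$ gives $|v_n|\ge|v_{n-1}|$.

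Now let $N=n+1\ge2$ and $\Phi=cf^{2n}$. The seed becomes
\[
\Psi(x+cf^{2n},t)=\Psi+cf^{2n}\Psi_x+O(f^{4n}).
\]
The first $n$ steps are unchanged, and the last one uses $v_n+cw_n$. We have shown the following.

\begin{prop}\label{alg}
The $N$-th order rogue wave with $\Phi=cf^{2(N-1)}$ is
\begin{equation}\label{ring}
q[N]=q_n-4\ii P(v_n+cw_n)_{21},\qquad n=N-1.
\end{equation}
It equals $q_N$ at $c=0$ and $q_{N-2}$ at $c=\infty$. The functions $h_n=|v_n|^2/2$ satisfy
\begin{equation}\label{mono}
h_n\ge h_{n-1},\qquad |v_n|/|w_n|=2^{-N}(h_nh_{n-1})^{1/2}.
\end{equation}
\end{prop}

From now on $c\neq0$, and
\begin{equation}\label{CR}
\nu=n+\tfrac12,\qquad C=(-1)^N2^{1-N}(2N-1)!!\,(2N-3)!!\,c,\qquad R=|C|^{1/(2N-1)}.
\end{equation}
The number $R$ will be the radius of the polygon. Stirling's formula gives
\begin{equation}\label{stirling}
|C|=2^{N+1}(\nu/\ee)^{2N-1}|c|\,(1+o(1)),\qquad N\to\infty.
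\end{equation}

\section{Large-order Darboux transformation for NLS}
We write $x=\nu\chi$, $t=\nu\tau$ and $r=(x^2+t^2)^{1/2}$.

\subsection{A deformed coordinate}
For real $(a,b)\ne(0,0)$ in the strip $|b|<1$, put $\Delta=a^2+b^2$ and
\begin{equation}\label{hod}
\chi=\frac{b(1+3a^2)}{\Delta(1+a^2)},\qquad \tau=\frac{a}{\Delta(1+a^2)}.
\end{equation}
This map is a diffeomorphism onto its image. Indeed, on $a=0$ we have $\chi=1/b$ and $\tau_a=b^{-2}$. On a ray $\chi=m\tau$, $\tau>0$, we have $b=ma/(1+3a^2)$ and
\[
\frac{d}{da}\frac1\tau=\frac{(1-b^2)a^2(1+3a^2)^2+b^2(1+a^2)(1-3a^2)^2}{a^2(1+3a^2)}>0.
\]
If $|m|\ge2\sqrt3$, the condition $|b|<1$ removes an interval with ends $a=\ee^{\pm\delta}/\sqrt3$, $\delta\ge0$. At these ends $1/\tau=(1+a^2)^2/a$, which is not smaller at the right end than at the left. So the map is injective on each ray. The case $\tau<0$ is symmetric.

The points omitted by \eqref{hod} form two closed \emph{channels}, bounded by the images of $b=\pm1$. Off the channels we regard $a,b$ as functions of $(\chi,\tau)$, and define
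\begin{gather*}
k=b-\ii a,\qquad A=-ab,\qquad B=\sqrt{(1+a^2)(1-b^2)},\qquad Z=\frac{\sqrt{1+a^2}}{k}\,\ee^{a\tau k^2},\\
\Theta=n\pi-2Ax+(B^2-2A^2)t-2\nu\arctan a,\qquad \mu=2b+B^2(\chi+2A\tau).
\end{gather*}
Differentiation, using $\chi+2A\tau=b/\Delta$, gives
\begin{equation}\label{diff}
\begin{gathered}
d\log Z=k\,[d\chi+(\ii+A)d\tau],\qquad d\mu=B^2(d\chi+2A\,d\tau),\\
d\Theta=-2A\,dx+(B^2-2A^2)\,dt.
\end{gathered}
\end{equation}
In the channels we set $B=0$, $b={\rm sign}\,\chi$, $\mu=2b$ and $|Z|=\ee^{|\chi|-1}$. Then $|Z|$ is continuous in the whole plane, $\mu$ is continuous off the origin, and $\partial_\chi\log|Z|=b$ has the sign of $\chi$. Infinity corresponds to $k=0$, and there
\begin{equation}\label{far}
\nu Z=(x+\ii t)\Big[1-\frac{\nu^2t^2}{2r^2(x+\ii t)^2}+O\Big(\frac{\nu^4}{r^4}\Big)\Big].
\end{equation}

The \emph{exterior} $\cE$ is the image of the part of the strip where
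\[
3a^2<1\qquad\text{or}\qquad b^2(1+a^2)^2<8a^2(1-a^2).
\]
Its complement is compact and is called the \emph{core}. It consists of the channels and of two further regions, the \emph{shelves}. These are the regions of \cite{BM}, whose scaled variables are $(2\chi,2\tau)$. In particular, on $b=\pm1$ the cubic $(\chi+2\tau\zeta)(\zeta^2+1)-1$, whose discriminant defines the channels in \cite{BM}, has the double root $A$.

Let us find the maximum of $|Z|$ on the core. Since $|Z|$ increases strictly with $|\chi|$, the maximum lies on $\partial\cE$. Put $\alpha=a^2$. On the part $|b|=1$, $\alpha\le1/3$, the function $\log|Z|=\alpha(1-\alpha)/(1+\alpha)^2$ increases with $\alpha$. On the remaining part, $1/3\le\alpha\le1$, we have $\Delta=\alpha(3-\alpha)^2/(1+\alpha)^2$ and
\begin{align*}
2\log|Z|&=\log\frac{(1+\alpha)^3}{\alpha(3-\alpha)^2}+\frac{2\alpha}{1+\alpha}-\frac{4\alpha(1+\alpha)}{(3-\alpha)^2},\\
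\frac{d}{d\alpha}\,2\log|Z|&=-\frac{(3\alpha-1)(\alpha+3)(7\alpha^2+14\alpha-9)}{\alpha(1+\alpha)^2(3-\alpha)^3}.
\end{align*}
So the maximum is attained at $\alpha=4/\sqrt7-1$. Call it $\varrho_*$. On the set $|Z|>\varrho_*$, the map $Z$ is proper onto the exterior of a disc. It is an orientation preserving local diffeomorphism by \eqref{diff}, and has degree one by \eqref{far}. Thus we obtain

\begin{prop}\label{coord}
The maximum of $|Z|$ on the core is
\[
\varrho_*=\frac{\sqrt2\,(4+\sqrt7)}9\,\ee^{(3-\sqrt7)/4}\approx1.141.
\]
The set $|Z|>\varrho_*$ lies in $\cE$, and $Z$ maps it diffeomorphically onto the exterior of the disc of radius $\varrho_*$.
\end{prop}

\subsection{Phase function and Bessel model}
We first describe the model. For $z\notin[-\ii,\ii]$ let
\[
s=z(1+z^{-2})^{1/2},\qquad \eta=s-\artanh(1/s).
\]
We use two classical facts about this function \cite[Ch.~10, \S8]{Olver}. There is a compact eye-shaped set, with corners $\pm\ii$, whose exterior is mapped conformally by $\eta$ onto the complement of the slit $[-\ii\pi/2,\ii\pi/2]$. If $\Omega_0$ is the image of the open eye under $y=z^2$, then $\ee^{2\eta}=\ee^{2s}(s-1)/(s+1)$, with $s=\sqrt{1+y}$, maps $\Omega_0$ conformally onto the unit disc. This map fixes $0$ and the corner $-1$.

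The function
\[
u(\xi)=\ee^\xi\sum_{j=0}^n\frac{(n+j)!}{j!\,(n-j)!}(-2\xi)^{-j}
\]
solves $u''=[1+n(n+1)\xi^{-2}]u$. Put $\mathbf u(\xi)=\big(u,\ (\xi u'-u/2)/\nu\big)^T$. The exponents at $\xi=0$ are $n+1$ and $-n$, and they have opposite parity. Using $\det(\mathbf u(\xi),\mathbf u(-\xi))=-2\xi/\nu$, we find
\begin{equation}\label{frob}
\begin{aligned}
\mathbf u(\xi)-(-1)^n\mathbf u(-\xi)&=\frac{2\,\xi^{n+1}}{(2n+1)!!}\,[(1,1)^T+O(\xi^2)],\\
\mathbf u(\xi)+(-1)^n\mathbf u(-\xi)&=2(-1)^n(2n-1)!!\,\xi^{-n}[(1,-1)^T+O(\xi^2)],
\end{aligned}
\end{equation}
where the brackets are entire functions of $\xi^2$.

On any closed set disjoint from the eye, and uniformly in $n\ge0$, we have the Debye approximation
\begin{equation}\label{debye}
\mathbf u(\nu z)=\Big(\frac zs\Big)^{1/2}\ee^{\nu\eta}
\begin{pmatrix}1+O(1/(\nu|z|))\\ s\,[1+O(1/(\nu|z|))]\end{pmatrix}.
\end{equation}
To see this, note that $w=(s/z)^{1/2}u(\nu z)$ satisfies $w_{\eta\eta}=(\nu^2+\psi)w$ with $\psi=s^{-1/2}(s^{1/2})_{\eta\eta}$. As $s_\eta=1-s^{-2}$, we have $\psi=O(|\eta|^{-2})$ away from the slit. Join $-\infty$ to $\eta$ horizontally at height $\pm(|\eta|+2)$, with the sign of $\im\eta$, and then vertically. This path stays away from the slit, the real part does not decrease on it, and $\int|\psi|\,|d\eta'|=O(1/|\eta|)$. Iterating the equation
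\[
w\ee^{-\nu\eta}=1+\int_{-\infty}^\eta\frac{1-\ee^{-2\nu(\eta-\eta')}}{2\nu}\,\psi\,w\,\ee^{-\nu\eta'}d\eta'
\]
and differentiating it gives \eqref{debye}.

Next we introduce the phase. For a point of $\cE$ put
\[
\zeta_0=A+\ii B,\qquad K^2=-(\zeta-A)^2-B^2,\qquad \ell=b-a\zeta,\qquad L=\chi+(\zeta+A)\tau.
\]
From \eqref{hod} one checks that
\begin{equation}\label{ids}
K^2-\ell^2=(1+a^2)\kappa^2,\qquad \ell L=1+a\tau K^2,\qquad \ell(\ii)=k,
\end{equation}
and that the function $\phi=KL-\artanh(\ell/K)$ satisfies
\[
\phi'=\frac{Kp(\zeta)}{\zeta^2+1},\qquad p(\zeta)=\frac{2a\zeta^2+b(1+a^2)\zeta+a(1-a^2)}{\Delta(1+a^2)}.
\]
Comparing coefficients shows that the real polynomial $p$ is not a multiple of $K^2$, so $p(\zeta_0)\ne0$.

Our task is to solve $\eta(z)=\phi(\zeta)$ in a domain containing both $\ii$ and $\zeta_0$. We do so in three steps.

\medskip\noindent\emph{Step 1: a closed level curve.}
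The function $U=\re\phi$ is single-valued on the Riemann surface of $K$ and odd in $K$. It vanishes on the real axis. Over the upper half-plane it is harmonic except at $\zeta=\ii$, and it tends to $-\infty$ at $(\zeta,K)=(\ii,k)$.

Let $\Gamma$ be its zero set in the open upper half-plane. This is a graph with three arcs at $\zeta_0$. The only other possible vertex is a non-real zero of $p$, with four arcs. The arcs leave the half-plane as follows: one at each simple real zero of $p$, two at a double zero, and one at infinity if $a\ne0$. By the maximum principle every bounded face contains $\ii$, so there is at most one bounded face. We claim that two of the arcs at $\zeta_0$ join to form a loop.

Suppose $p$ has no real zero, so that there is just one exit. If a zero of $p$ were a vertex, there would be three bounded edges on two vertices, and hence two bounded faces. So $\zeta_0$ is the only vertex, and the claim follows. It also follows if $a=0$, when again there is one vertex and one exit.

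In the remaining case $a\ne0$ and $p$ has real zeros $r_1\le r_2$. Then $3a^2<1$ and $b\neq0$, and by symmetry we may take $a,b>0$. We have $p(-a/b)>0$. Also
\[
b^2(1+a^2)\ge\frac{8a^2(1-a^2)}{1+a^2}>4a^2,
\]
which places the minimum of $p$ to the left of $-a/b$. Hence $r_2<-a/b$.

Put $s_0=K/\ell$. The real rational function $s_0^2$ has degree two and critical points $-a/b$ and $b/a$. On the upper semicircle joining these points it increases from a negative value to $+\infty$, taking the value $0$ at $\zeta_0$ and $1$ at $\ii$. Let $\Sigma$ be the part of the semicircle from $-a/b$ to $\zeta_0$. There $s_0$ is imaginary, and \eqref{ids} gives
\[
U=2a\tau(\re\zeta-A)\,\im\zeta\,\im s_0\ne0
\]
except at the endpoints. Cut the half-plane along $\Sigma$ and take the branch with $K(\ii)=k$. Following the semicircle from $\ii$ to $b/a$ shows that $\ii K>0$ at $b/a$. Thus $\ii K\sim\zeta$ at infinity, and $\ii K<0$ on the real axis to the left of $-a/b$. To the left of $r_1$, therefore,
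\[
\partial U/\partial(\im\zeta)=\ii Kp/(\zeta^2+1)<0,
\]
so $U<0$ just above the axis.

If there were no loop, two arcs from $\zeta_0$ would end at $r_1$ and $r_2$. Together with $[r_1,r_2]$ they would bound a face disjoint from $\Sigma$. Since $U$ changes sign across the first arc at $r_1$, it would be positive in this face. But the face contains $\ii$, where $U\to-\infty$. This proves the claim.

\medskip\noindent\emph{Step 2: the conformal map.}
Let $\Omega$ be the interior of the loop. It is the bounded face, and its boundary contains no zero of $p$. The function $\ee^{2\phi}=\ee^{2KL}(K-\ell)/(K+\ell)$ has one simple zero in $\Omega$ and modulus one on $\partial\Omega$. So it maps $\Omega$ conformally onto the unit disc, with $\ii\mapsto0$ and $\zeta_0\mapsto-1$. The equation $\ee^{2\eta}=\ee^{2\phi}$ then defines a conformal map $y=z^2$ from $\Omega$ onto $\Omega_0$.

This map continues across $\partial\Omega\setminus\{\zeta_0\}$, where both sides are locally univalent. Near $\zeta_0$ the equation reads
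\[
s-\artanh s=KL-\artanh(K/\ell).
\]
Both sides are odd and have triple zeros. Taking cube roots gives $s$ as an odd conformal function of $K$, and one of the three choices continues the map from $\Omega$. Hence $y$ is conformal on the closure of a smooth Jordan domain $D\supset\overline\Omega$ in the upper half-plane, and on $\partial D$ the point $z$ lies outside the eye.

Near each point of $\overline D$, the function $y$ is obtained by inverting a function with nonzero derivative, after a cube root in the case of $\zeta_0$. It therefore depends continuously on $(a,b)$, and the same $D$ serves for all nearby parameters.

For small $|k|$ we need a construction that is uniform as $k\to0$. Take $D=\{|\zeta-\ii|<\delta\}$ with $\delta$ small and fixed. Then $\epsilon=a\tau\ell^2$ and $\epsilon'=a\tau K^2=\epsilon s_0^2$ are small on $\overline D$. By the implicit function theorem, the equation
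\[
\frac{g(1-\epsilon g)}{1-\epsilon'g}+\epsilon^2g^3\sum_{j\ge0}\frac{(\epsilon\epsilon'g^2)^j}{2j+3}=1
\]
has an analytic solution $g(\epsilon,\epsilon')$ near $1$. Set
\[
s=s_0\,\frac{1-\epsilon g}{1-\epsilon'g},\qquad
z=\frac{\sqrt{1+a^2}\,\kappa}{\ell}\,\frac{(1-\epsilon\epsilon'g^2)^{1/2}}{1-\epsilon'g}.
\]
Then $s^2=1+z^2$. The addition formula for $\artanh$ turns the equation for $g$ into
\[
s-\artanh(1/s)=s_0+\epsilon s_0^3-\artanh(1/s_0),
\]
which is $\eta=\phi$ by \eqref{ids}. Here $|z|$ is comparable to $1/|k|$ on $\partial D$.

\medskip\noindent\emph{Step 3: the branches.}
On the closed upper half-plane outside $D$, the ratio $K/\kappa$ is single-valued. We normalize it to be $1$ at infinity. This identifies the double covers on which $K$ and $\kappa$ are defined. The resulting cover is an annulus, and the odd differential $d\phi$ has no period on it. From now on $\phi$ is its unique odd primitive. Near the real axis and near infinity, this is the principal branch of the formula for $\phi$. Consequently
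\[
\ee^\phi=\sqrt{1+a^2}\,\kappa\,\ee^{KL}/(K+\ell).
\]
In $D$ we fix $s$ by $s=1$ at $(\ii,k)$, and near $\partial D$ we fix $z$ by $s=z(1+z^{-2})^{1/2}$. Then $\eta(z)$ is also an odd primitive, so $\eta(z)=\phi$ near $\partial D$. Since $\ee^\eta=z\ee^s/(1+s)$, we get
\[
z/\kappa=\sqrt{1+a^2}\,\ee^{KL-s}(1+s)/(K+\ell).
\]
Continuing this identity to $(\ii,k)$ and using \eqref{ids} gives $z/\kappa=Z$ there.

By compactness, the three steps yield

\begin{prop}\label{map}
Let $\cK$ be a closed subset of the plane contained in $\cE$. There are finitely many smooth Jordan domains, with closures in the open upper half-plane, such that for each point of $\cK$ one of them, $D$, has the following properties.
\begin{enumerate}
\item It contains $\ii$ and $\zeta_0$, at distances from $\partial D$ that are bounded below.
\item There are $z,s$ with $s^2=1+z^2$ such that $z/\kappa$ and $s/K$ are analytic and nonzero on $\overline D$. At $(\ii,k)$ we have $s=1$ and $z/\kappa=Z$.
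\item On $\partial D$ we have $\eta(z)=\phi$, the point $z$ stays in a fixed closed set disjoint from the eye, and $\nu|z|$ is bounded below by a constant times $r$.
\end{enumerate}
\end{prop}

\subsection{Asymptotic forms and polygonal rogue wave}
Fix $\cK$ as above. The constants in this subsection depend only on $\cK$, and the estimates for $q_n,v_n,w_n$ hold for all $n\ge0$. Write $\zeta=A+\ii B\cosh\theta$ and $K=B\sinh\theta$, with $|\im\theta|\le\pi/2$. On the cover outside $D$ we compare the vectors
\[
\mathbf g=\kappa^{-n}T_n\mathbf e(\gamma),\qquad
\mathbf y=(B\kappa/K)^{1/2}\,\ee^{-\ii\Theta\sigma/2}\,\mathbf m(\theta)\,\ee^{\nu\phi}.
\]
The square root is single-valued, since $\kappa/K$ is positive on the real axis and at infinity. Let the columns of $G$ be the values of $\mathbf g$ on the two sheets, and define $Y$ from $\mathbf y$ in the same way. Both determinants equal $-2\ii\kappa$. Changing the sheet exchanges the columns of both matrices, so
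\[
X=GY^{-1}
\]
is single-valued and analytic outside $D$.

On the real axis, $G$ and $Y$ are $(2|\kappa|)^{1/2}$ times unitary matrices. Thus $X\in SU(2)$ there, and $X(\zeta)=[X(\zeta^*)^\dag]^{-1}$ continues $X$ to the lower half-plane. On the sheet $\kappa\sim-\ii\zeta$ we have
\begin{align*}
\kappa(x+\zeta t)&=-\ii(x\zeta+t\zeta^2+t/2)+O(\zeta^{-1}),\\
\nu\phi&=-\ii\big(x\zeta+t\zeta^2+(\Theta-n\pi)/2\big)+O(\zeta^{-1}).
\end{align*}
Hence the columns of $G$ and $Y$ have the same leading terms, and $X\to I$ at infinity. On the other sheet, the ratio of the second component to the first is $q_n/(2\zeta)+O(\zeta^{-2})$ for $\mathbf g$, and $B\ee^{\ii\Theta}/(2\zeta)+O(\zeta^{-2})$ for $\mathbf y$. Therefore
\begin{equation}\label{rec}
q_n=B\ee^{\ii\Theta}+2\lim_{\zeta\to\infty}\zeta X_{21}.
\end{equation}

To define $X$ inside $D$, put $\xi=\nu z$ and $W=(\mathbf u(\xi),\mathbf u(-\xi))$. Near $\partial D$ let
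\[
W_0=\Big(\frac zs\Big)^{1/2}\begin{pmatrix}1&1\\s&-s\end{pmatrix}\ee^{\nu\eta\sigma}.
\]
Since $\eta=\phi$ there,
\[
H=YW_0^{-1}=\Big(\frac{B\kappa s}{Kz}\Big)^{1/2}\ee^{-\ii\Theta\sigma/2}
\Big(\frac{\mathbf m(\theta)+\mathbf m(-\theta)}2,\ \frac{\mathbf m(\theta)-\mathbf m(-\theta)}{2s}\Big).
\]
By Proposition \ref{map}, $H$ extends analytically to $D$, with $\det H=\ii\kappa/z\neq0$. Also
\begin{equation}\label{comb}
\begin{aligned}
\mathbf g(\gamma)-(-1)^n\mathbf g(-\gamma)&=\kappa^{1-n}T_n\Psi=\kappa^{n+1}[2^{-n}v_n+O(\kappa^2)],\\
\mathbf g(\gamma)+(-1)^n\mathbf g(-\gamma)&=\kappa^{-n}T_n\Psi_x=\kappa^{-n}[w_n+O(\kappa^2)],
\end{aligned}
\end{equation}
where the brackets are analytic in $D$. Comparison with \eqref{frob} shows that $GW^{-1}$ is analytic in $D$. We set $X=GW^{-1}H^{-1}$ there, and extend $X$ by reflection as before.

On $\partial D$ the jump of $X$ is
\[
X_{\rm in}^{-1}X_{\rm out}=Y\,W_0^{-1}W\,Y^{-1}.
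\]
By \eqref{debye}, $W_0^{-1}W=\ee^{-\nu\eta\sigma}[I+O(1/r)]\ee^{\nu\eta\sigma}$. The matrix $Y\ee^{-\nu\phi\sigma}$ and its inverse are bounded on $\partial D$. So the jump is $I+O(1/r)$ on $\partial D$ and on its mirror image. Only finitely many contours occur. The Neumann series for a Riemann--Hilbert problem with small jump \cite{Deift} now shows that, for $r\ge r_0$,
\[
X=I+O\big(r^{-1}(1+|\zeta|)^{-1}\big)
\]
at a fixed distance from the contour. In particular $X(\ii)=I+O(1/r)$, and \eqref{rec} gives $q_n=B\ee^{\ii\Theta}+O(1/r)$.

Let $\theta_1$ be the value of $\theta$ at $(\ii,k)$. Then
\[
B\ee^{\pm\theta_1}=(1\pm b)(1\mp\ii a),\qquad \lambda:=\coth\frac{\theta_1}2=\frac{1+B+\ii A}{k}.
\]
Insert \eqref{frob} and \eqref{comb} in $G=XHW$ and let $\zeta\to\ii$. With $F=(B/(kZ))^{1/2}X(\ii)\ee^{-\ii\Theta\sigma/2}$, we obtain
\begin{equation}\label{vw}
v_n=\frac{(2\nu Z)^{n+1}}{(2n+1)!!}\,F\,\mathbf m(\theta_1),\qquad
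w_n=\frac{2(-1)^n(2n-1)!!}{(\nu Z)^n}\,F\,\mathbf m(-\theta_1).
\end{equation}
Both vectors carry the same matrix $F$. Hence, for every $c$, the vector $v_n+cw_n$ is proportional to
\[
F[\Xi\,\mathbf m(\theta_1)-\mathbf m(-\theta_1)],\qquad\text{and so to}\qquad F\,\big(\ii(\omega-1),\ \omega+1\big)^T,
\]
where
\begin{equation}\label{omega}
\Xi=\frac{(\nu Z)^{2N-1}}C,\qquad \omega=\lambda\,\frac{\Xi-1}{\Xi+1}.
\end{equation}
Replacing $X(\ii)$ by $I$ changes the projector onto this vector by $O(1/r)$, whatever the value of $\omega$. Substitution in \eqref{ring} proves our main result.

\begin{thm}\label{main}
Let $\cK\subset\cE$ be closed in the plane, possibly unbounded. There are $r_0$ and $M$, depending only on $\cK$, such that for all $N\ge2$, all $c\ne0$ and all $(x,t)\in\nu\cK$ with $r\ge r_0$,
\[
\Big|\,q[N]-\ee^{\ii\Theta}\Big(B-2+\frac{4(1+\ii\im\omega)}{1+|\omega|^2}\Big)\Big|\le\frac Mr,
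\qquad |q_{N-1}-B\ee^{\ii\Theta}|\le\frac Mr.
\]
Here $\omega$ is given by \eqref{CR} and \eqref{omega}, and the fraction is zero at $\omega=\infty$.
\end{thm}

To count peaks we also need bounds on derivatives. The matrix
\[
\Pi=G\sigma G^{-1}=X(Y\sigma Y^{-1})X^{-1}=-\sigma-Q_n\zeta^{-1}+\cdots,
\]
where $Q_n$ is the matrix $Q$ of $q_n$, has uniformly bounded Laurent coefficients at infinity. It satisfies $\Pi_x=\ii[\zeta\sigma+Q_n,\Pi]$, so each $x$-derivative of $q_n$ is a polynomial in these coefficients. By \eqref{nls}, each derivative of $q_n$ is then uniformly bounded. The Lax pair expresses the first derivatives of $P(v_n+cw_n)$ as polynomials in this projector, $Q_n$ and $\partial_xQ_n$. So each derivative of $q[N]$ is uniformly bounded too.

Let $V$ be the modulus of the leading term in Theorem \ref{main}. If $(n_1,n_2,n_3)$ is the point of the unit sphere with $n_1=(1-|\omega|^2)/(1+|\omega|^2)$ and $n_2=2\im\omega/(1+|\omega|^2)$ that corresponds to $\omega$, then
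\[
V^2=(B+2n_1)^2+4n_2^2.
\]
On $\cK$ the function $B$ lies between a positive constant and $\sqrt2$. On the sphere, $V$ has a nondegenerate maximum $B+2$ at $\omega=0$. Its other critical values are $2-B$ and $0$, and $V=B$ at $\omega=\pm\lambda$.

It follows that, for a small fixed $\delta$, on the set $V\ge2-\delta$ the variable $\omega$ is bounded and stays away from $\pm\lambda$. There \eqref{diff} gives
\[
d\omega=(1+B+\ii A)(1-\omega^2/\lambda^2)\,[dx+(\ii+A)dt]+O(1/r).
\]
So $(x,t)\mapsto\omega$ is uniformly nondegenerate and has bounded derivatives, while the derivatives of $B$ are $O(1/r)$. By interpolation, $|q[N]|-V\to0$ in $C^2$ on this set as $r\to\infty$. Thus the critical points of $|q[N]|$ above height $2$ lie near the zeros of $\omega$, and near each zero there is exactly one, a nondegenerate maximum. The error $O(1/r)$ in the values displaces it by $O(r^{-1/2})$. Proposition \ref{coord} counts the zeros of $\omega$, and we arrive at

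\begin{thm}\label{peaks}
Fix $\varrho$ and $\varepsilon>0$ with $(1-\varepsilon)\varrho>\varrho_*>0$ and $\varepsilon<1$. There is $R_0$, independent of $N$, such that if $R\ge\max(\varrho\nu,R_0)$, then $|q[N]|$ has exactly $2N-1$ local maxima higher than $2$ in the region $\nu|Z|\ge(1-\varepsilon)R$. They lie within $O(R^{-1/2})$ of the solutions of
\[
(\nu Z)^{2N-1}=C,
\]
and their heights are $B+2+O(1/R)$, with $B$ evaluated at those points. The implied constants are independent of $N$ and $c$.
\end{thm}

For example, $N=3$ gives $C=-45c/4$. Hence $R=\frac12(360|c|)^{1/5}$, and for $c>0$ one vertex lies on the negative $x$ axis. This is the pentagon found in \cite{GLL}.

\subsection{Inner solution and threshold}
Inside the core we only need the size of $v_n$. We shall show that
\begin{equation}\label{rate}
\nu^{-1}\log h_n(\nu\chi,\nu\tau)\longrightarrow2\log(\ee|Z|)\qquad(n\to\infty),
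\end{equation}
locally uniformly in the whole plane. On $\cK$, for $r\ge r_0$, formula \eqref{vw} and Stirling's formula already give
\begin{equation}\label{ext}
\log h_n=2(n+1)\log(\ee|Z|)+O(1),\qquad \partial_x\log h_n=2b+O(1/r).
\end{equation}
For the second relation we used the first of the following consequences of the Lax pair at $\zeta=\ii$:
\begin{equation}\label{hx}
\begin{gathered}
\partial_x\log h_n=-2\,{\rm tr}\,\sigma P(v_n)\in[-2,2],\qquad |\partial_t\log h_n|\le2|q_n|,\\
\partial_x^2\log h_n=|q_{n+1}|^2-|q_n|^2.
\end{gathered}
\end{equation}

We quote two results of Bilman and Miller \cite{BM}. First, $|q_n|$ is even in $x$ and in $t$. Second, on the open first quadrant outside the closed channel there is a real-analytic function to which $|q_n(\nu\chi,\nu\tau)|$ converges, locally uniformly in the shelf and in the exterior. By Theorem \ref{main} this function is $B$ in the exterior. By analytic continuation it is $B$ in the shelf as well.

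As $h_n$ is rational in $x$, the derivative $\partial_x\log h_n$ vanishes at $x=\pm\infty$. By \eqref{hx} it is therefore odd in $x$, and
\begin{equation}\label{mass}
I_n(x,t):=\int_0^x|q_n(x',t)|^2dx'=x+\sum_{j<n}\partial_x\log h_j.
\end{equation}
We claim that $\nu^{-1}I_n(\nu\chi_n,\nu\tau_n)\to\mu(\chi,\tau)$ whenever $(\chi_n,\tau_n)\to(\chi,\tau)$ with $\tau\ne0$. We may assume $\chi\ge0$. By \eqref{diff}, $\mu=\int_0^\chi B^2d\chi'$. Since $B=0$ in the channels, Fatou's lemma on $[0,\chi]$ shows that the lower limit is at least $\mu$. For large $\chi'$, formulae \eqref{ext} and \eqref{mass} give
\[
\nu^{-1}I_n(\nu\chi',\nu\tau_n)=\chi'+O(1/\chi')=\mu(\chi',\tau)+O(1/\chi').
\]
Fatou's lemma on $[\chi,\chi']$ then shows that the upper limit is at most $\mu(\chi,\tau)+O(1/\chi')$. Letting $\chi'\to\infty$ proves the claim.

Fix $0<\beta_1<\beta_2$ and $\tau\ne0$, and consider
\[
S_\nu(\chi)=\nu^{-2}\sum_{\beta_1\nu\le j<\beta_2\nu}\log h_j(\nu\chi,\nu\tau).
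\]
Its derivative is bounded, by \eqref{hx}. By \eqref{mass} and the claim,
\[
S_\nu'(\chi)\longrightarrow\Big[\beta\,\mu\Big(\frac\chi\beta,\frac\tau\beta\Big)\Big]_{\beta_1}^{\beta_2}
=\int_{\beta_1}^{\beta_2}2b\Big(\frac\chi\beta,\frac\tau\beta\Big)d\beta,
\]
because $\mu-\chi\mu_\chi-\tau\mu_\tau=2b$. For large $\chi$, formula \eqref{ext} gives
\[
S_\nu(\chi)\longrightarrow\int_{\beta_1}^{\beta_2}2\beta\log\Big(\ee\Big|Z\Big(\frac\chi\beta,\frac\tau\beta\Big)\Big|\Big)d\beta.
\]
The derivative of this limit is the limit of $S_\nu'$. By dominated convergence, the last relation holds for every $\chi$.

Now $h_j$ increases with $j$, by \eqref{mono}. Taking $(\beta_1,\beta_2)=(1-\delta,1)$ and $(1,1+\delta)$, and letting $\delta\to0$, we obtain \eqref{rate} at each point with $\tau\ne0$.

It remains to check that the left sides of \eqref{rate} are equicontinuous on bounded sets. They are $2$-Lipschitz in $\chi$. Also $|I_n|\le|x|+2n$, so by \eqref{hx} and the Cauchy--Schwarz inequality, the mean of $|\partial_\tau|$ of these functions over a $\chi$-interval of length $\delta$ is $O(\delta^{-1/2})$. Their values at $\tau$ and $\tau'$ thus differ by at most $4\delta+O(\delta^{-1/2}|\tau-\tau'|)$. This completes the proof of \eqref{rate}.

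On bounded sets of $(\chi,\tau)$, relations \eqref{mono}, \eqref{stirling} and \eqref{rate} give
\[
\frac{|v_n|}{|c\,w_n|}=\ee^{o(N)}\Big(\frac{\nu|Z|}R\Big)^{2N-1}.
\]
Near infinity the same follows from \eqref{vw}. Since $\|P(v+w)-P(v)\|\le|w|/|v|$, Proposition \ref{alg} yields

\begin{thm}\label{plane}
There is a sequence $\varepsilon_N\to0$ such that, for all sufficiently large $N$, all $c\ne0$ and all $(x,t)\in\mathbb R^2$,
\[
|q[N]-q_{N-2}|\le\Big(\ee^{\varepsilon_N}\frac{\nu|Z|}R\Big)^{2N-1},\qquad
|q[N]-q_N|\le\Big(\ee^{\varepsilon_N}\frac R{\nu|Z|}\Big)^{2N-1}.
\]
\end{thm}

Suppose finally that $R/\nu\to\varrho\in[0,\infty]$. By \eqref{stirling}, this is the same as $|c|^{1/N}\to\ee^2\varrho^2/2$. If $\varrho>\varrho_*$, Theorems \ref{peaks} and \ref{plane} apply directly. If $\varrho\le\varrho_*$, move slightly outwards in $\chi$ from a point of the core where $|Z|=\varrho_*$. We reach points of $\cE$, arbitrarily close to the core, with $|Z|>\varrho$ and $a\ne0$. There $q[N]-q_N\to0$, while \eqref{vw} gives
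\[
|q_N-q_{N-2}|=4\,|P(v_n)_{21}-P(w_n)_{21}|\longrightarrow\frac{4|a|B}{1+a^2}>0.
\]
We summarize this as follows.

\begin{thm}\label{threshold}
Let $N\to\infty$ and $|c|^{1/N}\to c_\infty\in[0,\infty]$. Then $q[N]-q_{N-2}\to0$ uniformly on some neighbourhood of the core in the $(\chi,\tau)$-plane if and only if
\[
c_\infty>c_*=\Big(\frac{4+\sqrt7}9\Big)^2\ee^{(7-\sqrt7)/2}\approx4.81.
\]
In that case the convergence is exponentially fast, and for large $N$ the core is surrounded by the $2N-1$ peaks of Theorem \ref{peaks}.
\end{thm}

There are thus three kinds of pattern.

\begin{itemize}
\item Case A: $R/N\to\infty$.

Here $B\to1$, and near a vertex $(x_j,t_j)$ we have $\omega\approx2[x-x_j+\ii(t-t_j)]$. The peaks are Peregrine waves of height $3$. For fixed $N$ we recover the ring of \cite{YY}. For growing $N$, formula \eqref{far} shows that the solutions of $(\nu Z)^{2N-1}=C$ are displaced from the regular polygon $(x+\ii t)^{2N-1}=C$ by up to about $\nu^2/(2R)$. This displacement is small only when $R\gg N^2$.

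\item Case B: $R/\nu\to\varrho\in(\varrho_*,\infty)$.

The ring is the non-circular curve $|Z|=\varrho$, and neighbouring peaks stay a bounded distance apart. By \eqref{diff}, $\Theta$ and $\log\Xi$ are asymptotically linear on bounded sets around any point of the ring. So the local profile is the one-fold Darboux transform, at $\zeta=\ii$, of a plane wave of amplitude $B$, that is, a Tajiri--Watanabe breather \cite{TW}. On the $x$ axis it is a Kuznetsov--Ma breather of height $2+\sqrt{1-\varrho^{-2}}<3$. On the $t$ axis it is an Akhmediev breather of height $2+\sqrt{1+a^2}>3$.

\item Case C: $R/\nu\to\varrho<\varrho_*$.

For $\varrho>1/\ee$ the curve $|Z|=\varrho$ enters the core, so the polygon is not separated from the central wave. For $\varrho<1/\ee$ there is no such curve, since $|Z|\ge1/\ee$. The solution is then exponentially close to $q_N$ in the whole plane.
\end{itemize}

Two remarks close this section.
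\begin{enumerate}
\item Theorems \ref{main} and \ref{peaks} do not use the asymptotic results of \cite{BM}. The estimate for $q_{N-1}$ in Theorem \ref{main} extends their exterior approximation to unbounded sets and to all orders. Theorems \ref{plane} and \ref{threshold} use the two results quoted above.
\item Where the ring passes through the core, Theorem \ref{plane} locates it but does not resolve its individual peaks.
\end{enumerate}

\section{Conclusion}
By comparing the generalized Darboux transformation with Bessel functions of the same order, we have established the $(2N-1)$-gon pattern of \cite{GLL} uniformly in $N$, together with the exact exponential size of the parameter needed to separate it from the core. The polygon is regular in the coordinate $Z$, and its peaks have heights $B+2$. We have treated only the highest parameter. The large-order behaviour of the patterns produced by the lower parameters, such as the triangular ones, is not addressed here.

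\begin{thebibliography}{99}
\bibitem{MS} V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons} (Springer, 1991).
\bibitem{GLL} B. Guo, L. Ling and Q. P. Liu, Phys. Rev. E \textbf{85}, 026607 (2012); arXiv:1108.2867.
\bibitem{DM} P. Dubard and V. B. Matveev, Nat. Hazards Earth Syst. Sci. \textbf{11}, 667 (2011).
\bibitem{OY} Y. Ohta and J. Yang, Proc. R. Soc. A \textbf{468}, 1716 (2012).
\bibitem{KAA} D. J. Kedziora, A. Ankiewicz and N. Akhmediev, Phys. Rev. E \textbf{84}, 056611 (2011).
\bibitem{He} J. S. He, H. R. Zhang, L. H. Wang, K. Porsezian and A. S. Fokas, Phys. Rev. E \textbf{87}, 052914 (2013).
\bibitem{YY} B. Yang and J. Yang, Physica D \textbf{419}, 132850 (2021); arXiv:2101.00383.
\bibitem{YY2} B. Yang and J. Yang, Rogue wave patterns associated with Adler--Moser polynomials in the nonlinear Schr\"odinger equation, arXiv:2309.01554.
\bibitem{LL} H. Lin and L. Ling, Rogue wave patterns associated with Adler--Moser polynomials featuring multiple roots in the nonlinear Schr\"odinger equation, arXiv:2405.19602.
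\bibitem{YY3} B. Yang and J. Yang, Triangular rogue clusters associated with multiple roots of Adler--Moser polynomials in integrable systems, arXiv:2504.01777.
\bibitem{BLM} D. Bilman, L. Ling and P. D. Miller, Duke Math. J. \textbf{169}, 671 (2020).
\bibitem{BM} D. Bilman and P. D. Miller, Extreme superposition: high-order fundamental rogue waves in the far-field regime, Mem. Amer. Math. Soc. \textbf{300} (2024); arXiv:2103.00337.
\bibitem{LZ} L. Ling and X. Zhang, Large order breathers of the nonlinear Schr\"odinger equation, arXiv:2205.14359.
\bibitem{DZ} P. Deift and X. Zhou, Ann. of Math. \textbf{137}, 295 (1993).
\bibitem{KMVV} A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, Adv. Math. \textbf{188}, 337 (2004).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974).
\bibitem{Deift} P. Deift, \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach} (Courant Lecture Notes 3, 1999), Ch.~7.
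\bibitem{TW} M. Tajiri and Y. Watanabe, Phys. Rev. E \textbf{57}, 3510 (1998).
\end{thebibliography}

\end{document}
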